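\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\tree}[2]{\mathcal{T}_{#1,#2}}
\newcommand{\ner}{\mathcal{N}_{d,k}}
\newcommand{\ogr}{\mathcal{O}_{d,k}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newtheorem*{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[The type of $L(\ogr)$ by counting]{A counting proof that the von Neumann algebra of an open subgroup of the Neretin group is of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R. Arimoto showed that the group von Neumann algebra of the open subgroup $\ogr$ of the Neretin group $\ner$ is of type II.
We give a short proof of this theorem.
A projection of rank one in each matrix block of the group algebra of a large symmetric group gives a projection in $L(\ogr)$ with small trace and large central support.
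Such projections rule out a type I summand.
\end{abstract}

\maketitle

\section{Introduction}
For integers $d,k\geq2$, the almost automorphisms of the rooted tree $\tree{d}{k}$ form a totally disconnected locally compact group $\ner$, which goes back to Yu. A. Neretin (\cite{ne}).
Those which preserve the distance to the root form an open subgroup $\ogr$; both groups are described in Section 3.
P.-E. Caprace, A. Le Boudec and N. Matte Bon showed that $\ner$ is not of type I and raised the same question for $\ogr$ (\cite[Remark 4.8]{cbb}).
R. Arimoto settled it in \cite{ar} with the following result, which we reprove.

\begin{main}
For all $d,k\geq2$, the group von Neumann algebra $L(\ogr)$ is of type II.
Consequently, $\ogr$ is not a type I group.
\end{main}

The proof in \cite{ar} builds central sequences in corners of $L(\ogr)$, using embeddings of Hecke algebras and a result on finite Gelfand pairs.
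B. Morando later proved the stronger statement that $L(\ogr)$ and $L(\ner)$ are factors of type $\mathrm{II}_\infty$ (\cite{mo}).
He develops Fourier coefficients on cosets of compact open subgroups, bounds from below the conjugation orbits of the cosets of every nontrivial element, and deduces the type from $L(\ogr)'\cap L(\ner)=\C$.
More recently, T. Kamagami showed that $\ner$ is $C^*$-simple and has the unique trace property (\cite{ka}).

Our proof estimates the trace of one explicit projection for each level of the tree.
It uses only the order of the symmetric group $\Sym_N$ and the crude bound $2^N$ for its number of conjugacy classes.
It needs no information on individual group elements or on the center of $L(\ogr)$, and it does not give factoriality.
The idea of playing the growth of a group-theoretic quantity against the Haar measure of shrinking compact open subgroups appears in \cite{mo}, which is the closest earlier work.
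The comparison of $N!$ with the order of the automorphism group of a ball was used before that in \cite{bcgm}, to exclude lattices.

\section{Preliminaries}
\subsection{Von Neumann algebras}
Our references are \cite[Chapter 6]{kr} and \cite[Chapter V]{ta}.
A von Neumann algebra $M\subset B(\mathcal H)$ is of \textbf{type II} if its summands of type I and of type III vanish.
If $M$ has a faithful normal semifinite trace, then the type III summand vanishes.
A nonzero type I summand contains a nonzero \textbf{abelian} projection, that is, a projection $e$ with $eMe$ commutative.

The \textbf{central support} $z(q)$ of a projection $q\in M$ is the smallest central projection above $q$.
Its range is the closed span of $Mq\mathcal H$, and equivalent projections have the same central support.
The comparison theorem (\cite[Theorem 6.2.7]{kr}) says that for any projections $e,q\in M$ there is a central projection $c$ with $ce\precsim cq$ and $(1-c)q\precsim(1-c)e$.

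The next criterion comes from the textbook fact that an abelian projection is the smallest one, up to equivalence, with its central support (\cite[Section 6.4]{kr}).
We include the argument.

\begin{lemma}\label{criterion}
Let $M$ be a von Neumann algebra with a faithful normal semifinite trace $\Tr$.
Suppose that $p_n,q_n\in M$ are projections such that $p_n$ increases to $1$, $p_n\leq z(q_n)$ and $\Tr(q_n)\to0$.
Then $M$ is of type II.
\end{lemma}

\begin{proof}
Let $e\in M$ be an abelian projection; we must show that $e=0$.
Given a projection $q\in M$, take a central projection $c$ and a projection $f\leq e$ with $ce\precsim cq$ and $(1-c)q\sim f$.
Since $eMe$ is commutative, $(e-f)Mf=(e-f)(eMe)f=0$.
Hence $(e-f)z(f)=0$, so that $f=ez(f)=(1-c)ez(q)$.
It follows that
\[
\Tr(ez(q))\leq\Tr(ce)+\Tr(f)\leq\Tr(cq)+\Tr((1-c)q)=\Tr(q).
\]
In particular, $\Tr(ep_ne)\leq\Tr(ez(q_n))\leq\Tr(q_n)\to0$.
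As $ep_ne$ increases to $e$, normality gives $\Tr(e)=0$, and so $e=0$.
\end{proof}

\subsection{Locally compact groups}
Let $G$ be a unimodular locally compact group with Haar measure $\mu$ and left regular representation $\lambda$.
Put $L(G)=\lambda(G)''$ and $\lambda(f)=\int_Gf(g)\lambda_g\,d\mu(g)$ for $f\in C_c(G)$.
One says that $G$ is of \textbf{type I} when every unitary representation of $G$ generates a type I von Neumann algebra.
The algebra $L(G)$ carries the \textbf{Plancherel trace} (\cite[Section VII.3]{ta}), a faithful normal semifinite trace $\Tr$ such that
\begin{equation}\label{plancherel}
\Tr(\lambda(f)^*\lambda(f))=\|f\|_2^2\qquad(f\in C_c(G)).
\end{equation}

For a compact open subgroup $K$, the operator $p_K=\mu(K)^{-1}\lambda(\chi_K)$ is the projection onto the $\lambda(K)$-fixed vectors.
If a decreasing sequence $K_n$ of such subgroups is a neighborhood basis of the identity, then $p_{K_n}$ increases to $1$, by the strong continuity of $\lambda$.

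\begin{lemma}\label{projection}
Let $K\triangleleft H$ be compact open subgroups of $G$, and let $r$ be the number of conjugacy classes of the finite group $F=H/K$.
Then there is a projection $q\in L(G)$ such that
\[
p_K\leq z(q)\qquad\text{and}\qquad\Tr(q)\leq\frac{r}{\mu(K)\sqrt{|F|}}.
\]
\end{lemma}

\begin{proof}
Since $K$ is normal in $H$, the projection $p_K$ commutes with $\lambda(H)$.
Thus $\pi(hK)=\lambda_hp_K=\mu(K)^{-1}\lambda(\chi_{hK})$ defines a $*$-homomorphism $\pi\colon\C[F]\to L(G)$ with $\pi(1)=p_K$.
Write $\C[F]\cong\bigoplus_{i=1}^rM_{m_i}(\C)$, and note that $m_i^2\leq|F|$.
Choose a projection $a=\sum_{s\in F}a_ss$ which has rank one in every block, and put $q=\pi(a)$.

The two-sided ideal of $\C[F]$ generated by $a$ contains $1$.
So $p_K$ is a finite sum of elements $xqy$ with $x,y\in L(G)$, which gives $z(q)p_K=p_K$.

Left multiplication by $a$ on $\C[F]$ is an idempotent of rank $\sum_im_i$, and all its diagonal entries in the basis $F$ equal $a_1$.
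Hence $|F|a_1=\sum_im_i\leq r\sqrt{|F|}$.
By \eqref{plancherel} and $a^*a=a$,
\[
\Tr(q)=\Tr(q^*q)=\frac{1}{\mu(K)}\sum_{s\in F}|a_s|^2=\frac{a_1}{\mu(K)}\leq\frac{r}{\mu(K)\sqrt{|F|}}.\qedhere
\]
\end{proof}

\section{Neretin groups}
We recall the definitions; see \cite{gl} for details.
In the rooted tree $\tree{d}{k}$, the root has $k$ children and every other vertex has $d$ children.
For $n\geq1$, the set $V_n$ of vertices at distance $n$ from the root has $kd^{n-1}$ elements.
Let $A$ be a finite subtree containing the root, in which every vertex has all or none of its children.
We write $\tree{d}{k}\setminus A$ for the forest of rooted trees hanging from the leaves of $A$.
An \textbf{almost automorphism} is an isomorphism between two such rooted forests.
The \textbf{Neretin group} $\ner$ consists of the almost automorphisms, two of them being identified when they agree outside a finite set.

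Let $K_n$ be the group of automorphisms of the rooted tree $\tree{d}{k}$ which fix $V_n$ pointwise.
In the topology of $\ner$, the subgroups $K_1\supset K_2\supset\cdots$ are compact and open, and they form a neighborhood basis of the identity.
The group $K_n$ permutes the children of each vertex of $V_n$ arbitrarily and independently, so
\begin{equation}\label{index}
[K_n:K_{n+1}]=(d!)^{|V_n|}.
\end{equation}

Let $\ogr^{(n)}<\ner$ be the automorphism group of the rooted forest hanging from $V_n$.
This forest consists of $|V_n|$ copies of $\tree{d}{d}$.
The group $\ogr^{(n)}$ induces every permutation of these copies, and the kernel of this action is $K_n$.
Thus $\ogr^{(n)}$ is compact and open, and
\begin{equation}\label{quotient}
\ogr^{(n)}/K_n\cong\Sym_{|V_n|}.
\end{equation}
By definition, $\ogr$ is the increasing union of the groups $\ogr^{(n)}$.
A modular function is trivial on compact subgroups, so $\ogr$ is unimodular.

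\section{Proof of Theorem}
Take the Haar measure on $\ogr$ with $\mu(K_1)=1$.
Fix $n\geq1$ and put $N=|V_n|$.
Since $d\geq2$, we have $|V_1|+\dots+|V_{n-1}|\leq N$, and \eqref{index} gives
\[
\mu(K_n)^{-1}=[K_1:K_n]\leq(d!)^N.
\]
The group $\Sym_N$ has at most $2^N$ conjugacy classes, because a class is determined by its cycle lengths and $N$ is an ordered sum of positive integers in exactly $2^{N-1}$ ways.
By \eqref{quotient} and Lemma \ref{projection}, there is a projection $q_n\in L(\ogr)$ with
\[
p_{K_n}\leq z(q_n)\qquad\text{and}\qquad\Tr(q_n)\leq\frac{(2\cdot d!)^N}{\sqrt{N!}}.
\]
As $n\to\infty$, the last bound tends to $0$ and $p_{K_n}$ increases to $1$.
Lemma \ref{criterion} shows that $L(\ogr)$ is of type II.
So the regular representation of $\ogr$ is not of type I, and neither is the group.
\qed

\begin{remark}
The same proof applies to any unimodular locally compact group containing $\ogr$ as an open subgroup.
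The group $\ner$ is nonabelian and simple (see \cite{gl}), hence unimodular.
We thus also recover the facts that $L(\ner)$ is of type II (\cite{mo}) and that $\ner$ is not of type I (\cite{cbb}).
\end{remark}

\end{document}
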